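\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\Ii}{\mathbb{I}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\concat}{{}^\frown}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{prob}[mydef]{Problem}
\newtheorem*{thmA}{Theorem \ref{main}}
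\newtheorem*{thmB}{Theorem \ref{example}}
\newtheorem*{thmC}{Theorem \ref{density}}

\title[On Minimal Types, Stability and Existence of Models]{On Minimal Types, Stability and Existence of Models in Abstract Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be an abstract elementary class categorical in $\lambda\ge\LS(\K)$ and in $\lambda^+$, where $2^\lambda<2^{\lambda^+}$. We prove that $\K$ has a model in $\lambda^{++}$ if and only if $\K$ is stable in $\lambda$ and splitting is continuous in $\lambda$, provided that $\lambda=\aleph_0$, or $\lambda^+<2^{<\lambda}$, or GCH holds (with $\square_\lambda$ if $\lambda$ is singular). Nothing is assumed about the number of types or the number of models in $\lambda^{++}$.

Moreover, continuity of splitting can be deleted from the equivalence exactly when $\lambda<\lambda^{\aleph_0}$.
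\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local classification theory of abstract elementary classes (AECs for short), begun by Shelah in \cite{sh576}, studies what follows from categoricity in a few successive cardinals when large models need not exist. Two of its basic goals are to derive stability and to construct larger models. Mazari-Armida, Vasey and Yang \cite[4.9]{mvy} proved that these goals can coincide: an AEC categorical in $\lambda$ and $\lambda^+$ has a model in $\lambda^{++}$ if and only if it is stable in $\lambda$, provided that
\begin{enumerate}
\item[(i)] $\lambda^+<2^\lambda<2^{\lambda^+}$;
\item[(ii)] at most $\lambda^+$ types over the model of size $\lambda$ have more than $\lambda^+$ non-algebraic extensions to some larger model of size $\lambda$;
\item[(iii)] splitting is continuous in $\lambda$.
\end{enumerate}
Assumption (i) contradicts GCH, and assumption (ii) is itself a weak form of stability. This suggests the following problem.

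\begin{prob}\label{problem}
Assume $2^\lambda<2^{\lambda^+}$. Let $\K$ be an AEC categorical in $\lambda\ge \LS(\K)$ and in $\lambda^+$. Is stability in $\lambda$ equivalent to the existence of a model in $\lambda^{++}$?
\end{prob}

Call an infinite cardinal $\lambda$ \emph{adequate} if $2^\lambda<2^{\lambda^+}$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda=\aleph_0$;
\item[(b)] $\lambda^+<2^{<\lambda}$;
\item[(c)] $2^{<\lambda}=\lambda$, $2^\lambda=\lambda^+$, and either $\lambda$ is regular or $\square_\lambda$ holds.
\end{enumerate}
Under GCH every regular cardinal is adequate, and if $V=L$ then every infinite cardinal is adequate. The only model theoretic hypothesis of our main result is categoricity.

\begin{thmA}
Let $\lambda\ge\LS(\K)$ be adequate and let $\K$ be categorical in $\lambda$ and $\lambda^+$. The following are equivalent.
\begin{enumerate}
\item $\K$ has a model in $\lambda^{++}$.
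\item $\K$ is stable in $\lambda$ and splitting is continuous in $\lambda$.
\end{enumerate}
If $\lambda<\lambda^{\aleph_0}$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\K$ is stable in $\lambda$.
\end{enumerate}
\end{thmA}

Thus Problem \ref{problem} has a positive answer when, for instance, $\lambda=\aleph_0$ or $\lambda^+<2^{\aleph_0}$. The condition $\lambda<\lambda^{\aleph_0}$ is optimal.

\begin{thmB}
If $\lambda^{\aleph_0}=\lambda$, there is an AEC $\K$ with $\LS(\K)=\lambda$ which has amalgamation, is categorical in $\lambda$ and $\lambda^+$, is stable in $\lambda$, and has no model in $\lambda^{++}$.
\end{thmB}

In particular, if $V=L$ then the answer to Problem \ref{problem} is positive precisely for the cardinals of countable cofinality.

The main work is in deriving stability. Shelah \cite[\S VI.5]{book} reduced this to finding a minimal type. His proof that minimal types are dense \cite[\S VI.4]{book} assumes $2^{\lambda^+}<2^{\lambda^{++}}$ and few models in $\lambda^{++}$. The variants in \cite[4.7, 4.14]{mvy} assume instead a bound on the number of types, either (ii) or a bound over the model of size $\lambda^+$. We need no information above $\lambda^+$ and no bound on the number of types.

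\begin{thmC}
Let $\lambda\ge\LS(\K)$ be adequate. If $\K$ has amalgamation in $\lambda$ and is categorical in $\lambda^+$, then every non-algebraic type over a model of size $\lambda$ has a minimal extension.
\end{thmC}

When $\lambda=\aleph_0$, stability has also been derived for definable classes, such as atomic classes \cite{bls24} and $PC_{\aleph_0}$ classes \cite{bls15}. Our results involve no definability assumption.

To prove Theorem \ref{density} we start from a type with no minimal extension and build non-isomorphic models in $\lambda^+$. Each case of adequacy has its own argument. In case (b) we use club guessing invariants, a method due to Kojman and Shelah \cite{kosh}. Our invariant records how soon the restrictions of a type are realized. In case (c) we build a model of size $\lambda^+$ realizing only $\lambda$ types over a given submodel, using combinatorics that go back to the two-cardinal theorems of Chang \cite{chang} and Jensen \cite{jensen}. In case (a) we adapt Keisler's strong omission of types \cite{keisler} to Galois types and apply the weak diamond.

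Our results on continuity of splitting do not require adequacy. For stable classes with amalgamation in $\lambda$ that are categorical in $\lambda$ and $\lambda^+$, continuity is equivalent to the existence of a model in $\lambda^{++}$ (Theorem \ref{necessary}), and such a model always exists if $\lambda<\lambda^{\aleph_0}$ (Theorem \ref{existence}). The closest existence results are \cite[3.6]{mvy} and \cite[3.14]{may}, which assume continuity or locality but no categoricity. For $\lambda=\aleph_0$ and a countable vocabulary, (3) $\Rightarrow$ (1) in Theorem \ref{main} already follows from the presentation theorem of \cite{shva} together with \cite[I.3.11]{book}.

We do not know whether (1) implies (3) for every $\lambda$ with $2^\lambda<2^{\lambda^+}$. In particular, when $\lambda$ is uncountable and $2^{<\lambda}\le\lambda^+<2^\lambda$, we remove (ii) only under a club guessing assumption (Remark \ref{further}).

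Section 2 collects the known results that we use. Section 3 studies the passage from stability to existence. Section 4 derives stability and proves the main theorem.

\section{Preliminaries}

\subsection{Basic notions}
Our reference for AECs and Galois types is \cite{book}. Throughout, $\K$ is an AEC and $\lambda\ge\LS(\K)$. We write $\K_\mu$ for the models of size $\mu$ and $\Ii(\K,\mu)$ for their number up to isomorphism. \emph{Categorical in $\mu$} means $\Ii(\K,\mu)=1$. A \emph{resolution} of $N\in\K_{\lambda^+}$ is an increasing continuous chain $\langle N_\alpha:\alpha<\lambda^+\rangle$ in $\K_\lambda$ with union $N$. A class categorical in $\lambda$ and $\lambda^+$ has no maximal model in $\lambda$.

\begin{fact}[{\cite[I.3.8]{book}}]\label{ap}
If $2^\lambda<2^{\lambda^+}$ and $\K$ is categorical in $\lambda$ and $\lambda^+$, then $\K$ has amalgamation in $\lambda$.
\end{fact}

In the rest of this section $\K$ has amalgamation in $\lambda$. Here and below, models have size $\lambda$ unless we say otherwise.

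\subsection{Galois types and minimal types}
Let $\gS(M)$ be the set of Galois types over $M$ and $\gS^{na}(M)$ the set of non-algebraic ones. We always have $|\gS(M)|\le 2^\lambda$. The class is \emph{stable in $\lambda$} if $|\gS(M)|\le\lambda$ for every $M\in\K_\lambda$. A model of size $\lambda^+$ is \emph{saturated} if it realizes all types over its $\K$-submodels of size $\lambda$.

A sequence $\langle p_i\in\gS^{na}(M_i):i<\alpha\rangle$ over an increasing chain is \emph{coherent} if it is given with representatives $p_i=\gtp(a_i/M_i,N_i)$ and commuting $\K$-embeddings $N_i\to N_j$ that fix $M_i$ and send $a_i$ to $a_j$.

\begin{remark}\label{coh}
By amalgamation, any non-algebraic extension of the last term of a coherent sequence can be appended to it. If the length is a limit ordinal $\le\lambda^+$, the direct limit gives a non-algebraic type over $\bigcup_i M_i$, which can be appended. The earlier witnesses are unchanged in both cases.
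\end{remark}

A type $p\in\gS^{na}(M)$ has the \emph{extension property} if it has a non-algebraic extension to every $M'\in\K_\lambda$ extending $M$. For $p=\gtp(a/M,N)$, this says that $N$ and $M'$ can always be amalgamated over $M$ so that the image of $a$ is outside the image of $M'$. The type $p$ is \emph{minimal} if it has at most one non-algebraic extension to each such $M'$. It is \emph{inevitable} if it is realized in every proper extension of $M$.

\begin{fact}[{\cite[VI.2.5]{book}, see \cite[4.4]{mvy}}]\label{many}
If $p\in\gS^{na}(M)$ has no minimal extension, then $p$ has the extension property and has at least $\lambda^+$ non-algebraic extensions to some $N\in\K_\lambda$.
\end{fact}

\begin{fact}[{\cite[VI.5.3(1), VI.5.8(1)]{book}, see the proof of \cite[4.7]{mvy}}]\label{min-stable}
Assume $2^\lambda<2^{\lambda^+}$, $\K$ is categorical in $\lambda$ and $\lambda^+$, and $\K_{\lambda^{++}}\neq\emptyset$. If there is a minimal type, then $\K$ is stable in $\lambda$.
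\end{fact}

\subsection{Limit models and splitting}
An extension $N$ of $M$ is \emph{universal over $M$} if every extension of $M$ in $\K_\lambda$ embeds into $N$ over $M$. By amalgamation, this is preserved when $M$ is decreased or $N$ is increased in $\K_\lambda$. A \emph{universal chain} is an increasing continuous chain in $\K_\lambda$ with each $M_{i+1}$ universal over $M_i$. If $\langle M_i:i\le\delta\rangle$ is such a chain and $\delta<\lambda^+$ is a limit ordinal, $M_\delta$ is a \emph{$\cf(\delta)$-limit over $M_0$}.

\begin{fact}[{see \cite[\S II.1]{book}}]\label{limit}
Assume $\K$ is stable in $\lambda$ and has no maximal model in $\lambda$.
\begin{enumerate}
\item Every model has a universal extension.
\item Two $\theta$-limits over $M$ are isomorphic over $M$. The isomorphism, built by back and forth, interleaves the two universal chains.
\item If $\K$ is categorical in $\lambda^+$, then every $N\in\K_{\lambda^+}$ is saturated, and every $M\lea N$ of size $\lambda$ begins a resolution of $N$ which is a universal chain.
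\end{enumerate}
\end{fact}

Let $M\lea N$ with $N$ of any size. A type $p\in\gS(N)$ \emph{splits} over $M$ if some isomorphism $h:N_1\to N_2$ over $M$, between models of size $\lambda$ with $M\lea N_1,N_2\lea N$, satisfies $h(p\rest N_1)\ne p\rest N_2$. Non-splitting is preserved by restricting $p$ and by enlarging $M$. For $\K$ stable in $\lambda$, splitting is \emph{continuous in $\lambda$} if the following holds for every universal chain $\langle M_i:i\le\delta\rangle$ with $\delta<\lambda^+$ limit: a type $p\in\gS^{na}(M_\delta)$ does not split over $M_0$ provided that no $p\rest M_i$ with $i<\delta$ does.

\begin{fact}\label{split}
Assume $\K$ is stable in $\lambda$ and has no maximal model in $\lambda$.
\begin{enumerate}
\item (\cite[3.7]{vasey}) Let $M_0\lea M_1\lea M_2\lea M_3$ with $M_2$ universal over $M_1$. If $p\in\gS^{na}(M_3)$ does not split over $M_1$ and $p\rest M_2$ does not split over $M_0$, then $p$ does not split over $M_0$.
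\item (\cite[3.3]{sh394}, \cite[3.8]{mvy}) If $\K$ is categorical in $\lambda^+$, every type over $N\in\K_{\lambda^+}$ does not split over some $M\lea N$ of size $\lambda$.
\item (\cite[3.6]{mvy}) If splitting is continuous in $\lambda$, then $\K_{\lambda^{++}}\ne\emptyset$.
\end{enumerate}
\end{fact}

\subsection{Set theory}

\begin{fact}[{\cite{desh}}]\label{wd}
Assume $2^{\aleph_0}<2^{\aleph_1}$ and $|X|\le2^{\aleph_0}$. For every $F:{}^{<\omega_1}X\to2$ there is $\eta:\omega_1\to2$ such that $\{\delta:F(f\rest\delta)=\eta(\delta)\}$ is stationary for every $f:\omega_1\to X$.
\end{fact}

\begin{fact}[{\cite[\S 2]{tod87}, \cite[Chapter 7]{tod07}}]\label{rho}
If $\square_\lambda$ holds, there is $\rho:[\lambda^+]^2\to\lambda$ such that for $\alpha<\beta<\gamma<\lambda^+$ and $i<\lambda$:
\begin{enumerate}
\item $\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$ and $\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$;
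\item $|\{\xi<\beta:\rho(\xi,\beta)\le i\}|\le|i|+\aleph_0$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[\S 1]{sh420}}]\label{approach}
If $\kappa<\lambda$ is regular, then $I[\lambda^+]$ contains a stationary set $S$ of ordinals of cofinality $\kappa$. That is, there are such a stationary $S$ and bounded sets $b_\xi\subseteq\lambda^+$ for $\xi<\lambda^+$ so that each $\delta\in S$ has a cofinal subset $c_\delta$ of order type $\kappa$ whose proper initial segments all belong to $\{b_\xi:\xi<\delta\}$.
\end{fact}

\section{Existence and continuity of splitting}

\subsection{Existence when $\lambda<\lambda^{\aleph_0}$}

\begin{thm}\label{existence}
Suppose $\lambda<\lambda^{\aleph_0}$. Assume $\K$ is categorical and stable in $\lambda$, and has amalgamation and no maximal model in $\lambda$. Then $\K$ has a model in $\lambda^{++}$.
\end{thm}

\begin{proof}
It suffices to show that every non-algebraic type has the extension property. Indeed, Remark \ref{coh} then gives a coherent sequence along a resolution of any $N\in\K_{\lambda^+}$, and its limit gives a proper extension of $N$.

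Suppose not. By categoricity, each $M\in\K_\lambda$ carries a type $q_M\in\gS^{na}(M)$ without the extension property. Then $q_M$ has no non-algebraic extension to a model universal over $M$. We build $M_s,N_s\in\K_\lambda$ for $s\in{}^{<\omega}\lambda$ such that:
\begin{enumerate}
\item $N_s$ is universal over $M_s$;
\item $M_s\lea M_{s\concat\alpha}\lea N_{s\concat\alpha}\lea M_{s\concat\beta}\lea N_s$ for $\alpha<\beta<\lambda$.
\end{enumerate}

\fbox{Construction} Given $M_s$ and $N_s$, universality gives a universal chain $\langle A_\alpha:\alpha\le\lambda\rangle$ inside $N_s$ with $A_0=M_s$. Put $M_{s\concat\alpha}=A_\alpha$ and $N_{s\concat\alpha}=A_{\alpha+1}$.

\fbox{Enough} For $\eta\in{}^\omega\lambda$ let $M_\eta=\bigcup_n M_{\eta\rest n}$. Suppose $\eta<\nu$ lexicographically, with first difference at $n$, and let $t=(\eta\rest (n+1))\concat(\eta(n+1)+1)$. Then
\[
M_\eta\lea N_{\eta\rest (n+2)}\lea M_t\lea N_t\lea N_{\eta\rest (n+1)}\lea M_\nu ,
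\]
so $M_\nu$ is universal over $M_\eta$. In particular $N_{\langle\rangle}$ is universal over each $M_\eta$, so it contains a realization $a_\eta$ of $q_{M_\eta}$. We have $a_\eta\notin M_\eta$, while $a_\eta\in M_\nu$ for all $\nu>\eta$. Hence the $a_\eta$ are $\lambda^{\aleph_0}$ distinct elements of $N_{\langle\rangle}$, a contradiction.
\end{proof}

\subsection{Continuity of splitting is necessary}
We prove a converse to Fact \ref{split}(3). The proof, up to the end of the Claim, follows Shelah's analysis of inevitable types in \cite[\S 5]{sh576}.

\begin{thm}\label{necessary}
Assume $\K$ is categorical in $\lambda$ and $\lambda^+$, has amalgamation in $\lambda$ and is stable in $\lambda$. The following are equivalent.
\begin{enumerate}
\item $\K$ has a model in $\lambda^{++}$.
\item If $\langle M_i:i\le\delta\rangle$ is a universal chain with $\delta<\lambda^+$ limit, then every $q\in\gS(M_\delta)$ does not split over some $M_i$ with $i<\delta$.
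\item Splitting is continuous in $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
For (2) $\Rightarrow$ (3), apply Fact \ref{split}(1) to $M_0\lea M_i\lea M_{i+1}\lea M_\delta$. The implication (3) $\Rightarrow$ (1) is Fact \ref{split}(3). Assume (1). Then the model of size $\lambda^+$ has a proper extension of the same size.

By stability and Fact \ref{many} there is a minimal type $r$. Some extension $A\in\K_\lambda$ of its domain omits $r$ while all proper extensions of $A$ realize $r$. Otherwise we could build a model of size $\lambda^+$ omitting $r$, against saturation. The unique non-algebraic extension of $r$ to $A$ is minimal and inevitable. By categoricity, every model of size $\lambda$ carries a minimal inevitable type.

Take $N<_\K N'$ in $\K_{\lambda^+}$, with resolutions such that $N_\gamma<_\K N'_\gamma$ for all $\gamma$ and $\langle N_\gamma:\gamma<\lambda^+\rangle$ is a universal chain. Each $N'_\gamma$ realizes a minimal inevitable type over $N_\gamma$. By Fodor's lemma there are limit ordinals $\gamma_0<\gamma_1$ and a single $b\in N'$ whose types over $N_{\gamma_0}$ and $N_{\gamma_1}$ are both minimal and inevitable. Put $M=N_{\gamma_0}$, $p=\gtp(b/M,N')$ and $\theta_0=\cf(\gamma_1)$.

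Call an extension $A\in\K_\lambda$ of $M$ \emph{good} if every proper extension of $A$ contains a realization of $p$ outside $A$. The model $N_{\gamma_1}$ is good, and hence so is every $\theta_0$-limit over $M$. Let $\zeta$ be the ordinal $\lambda\cdot\omega$.

\underline{Claim}: If $\langle A_i:i\le\zeta\rangle$ is a strictly increasing continuous chain of good models, then $A_\zeta$ is universal over $A_0$.

\underline{Proof of Claim}: Let $A_0\lea C_0\in\K_\lambda$. We build increasing continuous chains of models $C_i\in\K_\lambda$ and embeddings $f_i:A_i\to C_i$, where $f_0$ is the inclusion. Each $C_{\lambda\cdot n}$ is enumerated in order type $\lambda$ when it is built. At stage $i=\lambda\cdot n+j$ with $j<\lambda$, let $c$ be the $j$-th element of $C_{\lambda\cdot n}$. If $c$ realizes $p$ and $c\notin f_i[A_i]$, pick $a\in A_{i+1}\setminus A_i$ realizing $p$. Since $p$ is minimal, $f_i$ sends $\gtp(a/A_i,A_{i+1})$ to $\gtp(c/f_i[A_i],C_i)$, so we can arrange $f_{i+1}(a)=c$. Otherwise amalgamate arbitrarily. In the end, all realizations of $p$ in $C_\zeta$ lie in the good model $f_\zeta[A_\zeta]$. Thus $f_\zeta$ is onto, and $f_\zeta^{-1}$ embeds $C_0$ into $A_\zeta$ over $A_0$. $\dagger_{\text{Claim}}$

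Let $\langle P^\xi:\xi\le\zeta\cdot\lambda\rangle$ be a strictly increasing continuous chain in $\K_{\lambda^+}$ with $P^0=N$. For each $\xi$ choose a resolution $\langle P^\xi_\gamma:\gamma<\lambda^+\rangle$ of $P^\xi$ which is a universal chain beginning with $M$. There is a club $E$ of limit ordinals $\gamma$ such that $P^\xi_\gamma=P^{\xi'}_\gamma\cap P^\xi\ne P^{\xi'}_\gamma$ whenever $\xi<\xi'$. For $\gamma\in E$, the sequence $\langle P^\xi_\gamma:\xi\le\zeta\cdot\lambda\rangle$ is a strictly increasing continuous chain of $\cf(\gamma)$-limits over $M$.

First take $\gamma\in E$ of cofinality $\theta_0$. By the Claim, $\langle P_\gamma^{\zeta\cdot j}:j\le\lambda\rangle$ is a universal chain. So for each regular $\theta\le\lambda$, the good model $P_\gamma^{\zeta\cdot\theta}$ is a $\theta$-limit over $M$. Therefore all limits over $M$ are good. By the Claim again, $P^\zeta_\gamma$ is universal over $P^0_\gamma$ for every $\gamma\in E$.

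For each $d\in P^\zeta$, Fact \ref{split}(2) gives $\beta(d)<\lambda^+$ such that $\gtp(d/P^0,P^\zeta)$ does not split over $P^0_{\beta(d)}$. Let $\langle M_i:i\le\delta\rangle$ and $q$ be as in (2). Choose $\gamma\in E$ of cofinality $\cf(\delta)$ with $\beta(d)<\gamma$ for all $d\in P^\zeta_\gamma$. By categoricity in $\lambda$ and Fact \ref{limit}(2), we may assume that $M_\delta=P^0_\gamma$ and that each $P^0_\beta$ with $\beta<\gamma$ is contained in some $M_i$ with $i<\delta$. Now $q$ is realized by some $d\in P^\zeta_\gamma$. Hence it does not split over $P^0_{\beta(d)}$, nor over any $M_i$ containing that model.
\end{proof}

\subsection{An example when $\lambda=\lambda^{\aleph_0}$}
In this subsection $\lambda^{\aleph_0}=\lambda$. We begin with an analogue of the half-open real intervals. Order $L={}^\omega\lambda$ lexicographically. Let $\J$ be the class of linear orders isomorphic to an initial segment of $L$ with no last element, including $\emptyset$ and $L$.

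\begin{lem}\label{orders}\
\begin{enumerate}
\item Every nonempty $I\in\J$ is dense, has a first element, and has an initial segment isomorphic to $L$.
\item If $A+B\in\J$ and $A$ has no last element, then $A,B\in\J$.
\item $\J$ is closed under well-ordered sums of length less than $\lambda^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The order $L$ is dense and its first element is $\bar0$. An initial segment with at least two points contains, for some $n$, all sequences beginning with $n$ zeros. These form a copy of $L$.

(2) Every nonempty $Y\subseteq L$ has an infimum $x$, given by $x(n)=\min\{y(n):y\in Y,\ y\rest n=x\rest n\}$. So every proper initial segment of $L$ with no last element has the form $[\bar0,x)$. Moreover
\[
[x,\infty)=\{x\}+\cdots+D_2+D_1+D_0,\qquad D_n=\{y:y\rest n=x\rest n,\ y(n)>x(n)\}\cong L .
\]
This order type does not depend on $x$, so $[x,\infty)\cong L$. Statement (2) follows.

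(3) By induction on the length, grouping terms and inserting empty ones, it suffices to treat $\sum_{\alpha<\lambda}I_\alpha$. Let $z_\alpha=\langle\alpha,0,0,\dots\rangle$. We choose a non-decreasing sequence of points $x_\alpha\le z_\alpha$ with $x_0=\bar0$ and $[x_\alpha,x_{\alpha+1})\cong I_\alpha$, taking suprema at limits. The successor step is possible because $[x_\alpha,z_{\alpha+1})$ is a nonempty member of $\J$, so by (1) it has an initial segment isomorphic to $I_\alpha$. The sum is isomorphic to $\bigcup_\alpha[\bar0,x_\alpha)\in\J$.
\end{proof}

The members of $\J$ have different cofinalities, so they do not form a categorical class. We therefore code orders so that a single model reveals nothing, while a pair of models reveals the order of the new points. The use of group actions for this purpose is in the spirit of \cite{hash} and \cite{bash}.

All arithmetic below is modulo $2$. Let $W=[\lambda]^{<\omega}$. For $\xi<\lambda$ define $u_\xi:W\to2$ by $u_\xi(w)=1$ if and only if $\xi\notin w$. Let $G$ be the group generated by the $u_\xi$. It has size $\lambda$, and every element of $G$ vanishes at some $w$.

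For a linear order $X$, let $c_X:X^2\to2$ be the characteristic function of $<$. Let $F(X)$ be the group of finite subsets of $X^2$, identified with their characteristic functions. The structure $M(X)$ has as its universe the disjoint union of $X$, $X^2\times G$ and $W\times F(X)$. It has unary predicates for $X$ and for each $\{w\}\times F(X)$, a ternary relation consisting of the triples $(x,y,((x,y),g))$, and a binary relation $Q$ between the last two sorts:
\[
Q\big((s,g),(w,f)\big)\iff g(w)+f(s)=c_X(s).
\]
The assignment $X\mapsto M(X)$ preserves inclusions and unions of chains.

\begin{lem}\label{hide}
Let $X,X',Y,I$ be linear orders.
\begin{enumerate}
\item If $|X|=|X'|=\lambda$, then $M(X)\cong M(X')$.
\item Every isomorphism $M(X)\to M(X')$ extends to an isomorphism $M(X+I)\to M(X'+I)$.
\item Suppose $h:M(X+I)\cong M(Y)$ and $M(\emptyset)\subseteq h[M(X)]$. Then $h[X]$ is an initial segment of $Y$, its complement is isomorphic to $I$, and $h[M(X)]=M(h[X])$.
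\end{enumerate}
\end{lem}

\begin{proof}
An isomorphism $M(X)\to M(X')$ consists of a bijection $\pi:X\to X'$ and maps $(s,g)\mapsto(\pi s,\varphi_s(g))$ and $(w,f)\mapsto(w,\pi[\psi_w(f)])$. Preservation of $Q$ says that
\[
(\varphi_s(g)+g)(w)+(\psi_w(f)+f)(s)=c_X(s)+c_{X'}(\pi s)
\]
for all $s,g,w,f$. So $g_s=\varphi_s(g)+g$ does not depend on $g$, and $f_w=\psi_w(f)+f$ does not depend on $f$. Thus isomorphisms correspond exactly to choices of $\pi$, $g_s\in G$ and $f_w\in F(X)$ with
\begin{equation}\label{gauge}
g_s(w)+f_w(s)=c_X(s)+c_{X'}(\pi s)\qquad\text{for all }s\in X^2,\ w\in W.
\end{equation}

(1) Fix any bijection $\pi$ and an injection $s\mapsto\xi_s$ of $X^2$ into $\lambda$. Let $e(s)$ be the right side of \eqref{gauge}. Take $g_s=e(s)u_{\xi_s}$ and $f_w=\{s:e(s)=1,\ \xi_s\in w\}$.

(2) Extend $\pi$ by the identity on $I$, keep each $f_w$, and put $g_s=0$ for $s\notin X^2$.

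(3) The preimage of $(w,\emptyset)$ is $(w,f_w)$, so $f_w\subseteq X^2$ for all $w$. Hence $h[M(X)]=M(h[X])$. For $s\notin X^2$, equation \eqref{gauge} says that $g_s$ is constant with value $c_{X+I}(s)+c_Y(\pi s)$. Since $g_s$ vanishes somewhere, this value is $0$. So $\pi$ preserves the order on all pairs outside $X^2$.
\end{proof}

\begin{thm}\label{example}
If $\lambda^{\aleph_0}=\lambda$, there is an AEC $\K$ with $\LS(\K)=\lambda$ which has amalgamation, is categorical in $\lambda$ and $\lambda^+$, is stable in $\lambda$, and has no model in $\lambda^{++}$.
\end{thm}

\begin{proof}
Let $\K_\lambda$ consist of the structures isomorphic to $M(X)$ with $|X|=\lambda$. By Lemma \ref{hide}(1) this is a single isomorphism class. Put $M\lea N$ if the pair $(N,M)$ is isomorphic to $(M(X+I),M(X))$ for some $I\in\J$ and some $X$ of size $\lambda$. We record two properties.
\begin{enumerate}
\item[$(*)$] If $M\lea N$, every isomorphism $M\to M(X)$ extends to an isomorphism $N\to M(X+I)$ for some $I\in\J$.
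\item[$(**)$] For $I\in\J$, the models $M'\lea M(X+I)$ containing $M(X)$ are exactly the $M(X+A)$, where $A$ is an initial segment of $I$ with no last element.
\end{enumerate}
Property $(*)$ follows from Lemma \ref{hide}(2). For $(**)$, Lemma \ref{hide}(3) gives $M'=M(X+A)$ with $I=A+B$ and $B\in\J$. Here $B$ is empty or has a first element, and $I$ is dense with no last element, so $A$ has no last element. The converse is Lemma \ref{orders}(2).

By $(*)$, a continuous chain of length $\delta<\lambda^+$ is isomorphic to a chain $\langle M(X+\sum_{j<i}I_j):i<\delta\rangle$ with $I_j\in\J$. So Lemma \ref{orders}(3) shows that $\lea$ is transitive and that the union of such a chain is a $\lea$-extension of each term. The coherence and smoothness axioms follow from $(**)$. Thus $(\K_\lambda,\lea)$ satisfies the AEC axioms restricted to $\lambda$. By \cite[II.1.23]{book}, closing it under directed unions gives an AEC $\K$ with $\LS(\K)=\lambda$ and with the same models and ordering in $\lambda$.

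Every extension of $M(X)$ in $\K_\lambda$ embeds over $M(X)$ into $M(X+L)$, which has size $\lambda$. Hence $\K$ has amalgamation in $\lambda$ and is stable in $\lambda$. By Lemma \ref{orders}(1), every proper extension in $\K_\lambda$ is universal. So every strictly increasing resolution is a universal chain. By back and forth, any two models of size $\lambda^+$ are isomorphic, even over a common submodel of size $\lambda$.

Finally, every $N\in\K_{\lambda^+}$ is maximal. Suppose $N\lea N'$ and $a\in N'\setminus N$. Take a resolution $\langle N_\alpha:\alpha<\lambda^+\rangle$ of $N$ and a model $M'\lea N'$ of size $\lambda$ containing $N_0$ and $a$. By $(**)$, applied in a model of size $\lambda$ containing both, $N_\alpha$ and $M'$ are comparable under inclusion. As $a\notin N_\alpha$, we get $N_\alpha\subseteq M'$ for all $\alpha$, which is impossible. Therefore $\K_{\lambda^{++}}=\emptyset$. Together with the previous paragraph, this also gives amalgamation in all cardinals.
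\end{proof}

\begin{remark}
This class is $\lambda$-tame, since all types over its models of size $\lambda^+$ are algebraic. So continuity of splitting cannot be removed from \cite[3.10]{mvy} or from the categoricity transfer \cite[3.11]{mvy}. This answers part of \cite[Question 3.13]{mvy}.
\end{remark}

\section{Getting minimal types and stability}

Until Subsection \ref{last} we work under the following hypothesis, and show that $\K$ is not categorical in $\lambda^+$.

\begin{hypothesis}\label{hyp}
$\K$ has amalgamation in $\lambda$, $M_*\in\K_\lambda$, and $p_*\in\gS^{na}(M_*)$ has no minimal extension.
\end{hypothesis}

A \emph{wide} type is a non-algebraic extension of $p_*$ to a model of size $\lambda$. By Fact \ref{many}, every wide type has the extension property. It also has at least $\lambda^+$ wide extensions to some model, and hence to every larger model in $\K_\lambda$.

\subsection{Two combinatorial lemmas}

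\begin{mydef}
For $\lambda$ uncountable, a \emph{scaffold} is a family $\A\subseteq[\lambda^+]^{<\lambda}$ such that:
\begin{enumerate}
\item $\emptyset\in\A$, $\A$ is directed under inclusion, and $\bigcup\A=\lambda^+$;
\item each nonempty $x\in\A$ has a largest element, and $x\cap(\alpha+1)\in\A$ for all $\alpha\in x$;
\item each $\A_\beta=\{x\in\A:\max x=\beta\}$ is well-ordered by inclusion.
\end{enumerate}
\end{mydef}

It follows that $|\A_\beta|\le\lambda$, that $|\A|=\lambda^+$, and that inclusion is well-founded on $\A$. Also each $x\in\A$ has at most $|x|+\aleph_0$ subsets in $\A$.

\begin{lem}\label{scaffold}
Let $\lambda$ be uncountable. If $\lambda$ is regular, there is a scaffold cofinal in $[\lambda^+]^{<\lambda}$. If $\square_\lambda$ holds, there is a scaffold.
\end{lem}

\begin{proof}
Suppose $\lambda$ is regular and fix surjections $e_\beta:\lambda\to\beta+1$. Call $x\in[\lambda^+]^{<\lambda}$ \emph{full} if there is $i<\lambda$ with $x\cap(\beta+1)=e_\beta[i]$ for all $\beta\in x$. Initial segments of full sets are full. Every $x_0\in[\lambda^+]^{<\lambda}$ is contained in a full set: choose increasing $i_n<\lambda$ with $x_n\cap(\beta+1)\subseteq e_\beta[i_n]$ for all $\beta\in x_n$, put $x_{n+1}=\bigcup_{\beta\in x_n}e_\beta[i_n]$, and take the union. So the full sets with a largest element, together with $\emptyset$, form a cofinal scaffold.

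Under $\square_\lambda$, take $\emptyset$ and the sets $x_{\beta,i}=\{\alpha<\beta:\rho(\alpha,\beta)\le i\}\cup\{\beta\}$, with $\rho$ as in Fact \ref{rho}. They increase with $i$, and $x_{\beta,i}\cap(\alpha+1)=x_{\alpha,i}$ whenever $\alpha\in x_{\beta,i}$. The three conditions follow.
\end{proof}

\begin{mydef}
For an infinite cardinal $\kappa\le\lambda$, a \emph{$\kappa$-guessing family} is a set $\F$ of at most $\lambda^+$ subsets of $\lambda^+$, each of order type $\kappa$, such that:
\begin{enumerate}
\item every club of $\lambda^+$ contains a member of $\F$;
\item $|\{x\cap\alpha:\alpha\in x\in\F\}|\le\lambda$ for every $\alpha<\lambda^+$.
\end{enumerate}
\end{mydef}

The next lemma is a form of Shelah's club guessing \cite[Chapter III]{shg}, proved by his method.

\begin{lem}\label{guess}
If $\lambda^+<2^{<\lambda}$, there is a $\kappa$-guessing family for some $\kappa<\lambda$ with $2^\kappa>\lambda^+$.
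\end{lem}

\begin{proof}
Fix $\kappa<\lambda$ with $2^\kappa>\lambda^+$. If $\lambda$ is regular, let $\mathcal C$ be a cofinal scaffold and $\theta=\lambda$. If $\lambda$ is singular, take $\kappa$ regular and uncountable, let $\theta=\kappa^+$, and let $\mathcal C=\{c_\delta:\delta\in S\}$ be as in Fact \ref{approach}. Passing to closures, we may assume that $c_\delta$ is a club in $\delta$ and that each of its proper initial segments is an initial segment of some $b_\xi$ with $\xi<\delta$. In both cases the members of $\mathcal C$ have size less than $\theta$, and every club meets some member in at least $\kappa$ points.

There is a club $D$ such that every club contains a set $c\cap D$ of size at least $\kappa$ with $c\in\mathcal C$. Otherwise, choose decreasing clubs $\langle D_i:i<\theta\rangle$ so that $D_{i+1}$ witnesses the failure for $D_i$. Take $c\in\mathcal C$ meeting $\bigcap_iD_i$ in at least $\kappa$ points. Then $\langle c\cap D_i:i<\theta\rangle$ is strictly decreasing, although $|c|<\theta$.

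If $\lambda$ is regular, let $\F$ consist of the initial segments of order type $\kappa$ of the sets $c\cap D$. Condition (2) holds because $|\A_\alpha|\le\lambda$ in a scaffold.

If $\lambda$ is singular, let $\mathcal P_\alpha=\{b_\xi\cap D\cap\sigma:\xi,\sigma<\alpha\}$. For each $d=c_\delta\cap D$ of size $\kappa$ define $\alpha_i$ for $i<\kappa$ as follows. Put $\sigma_i=\sup_{j<i}(\alpha_j+1)<\delta$, and let $\alpha_i$ be the least $\alpha\in d\setminus\sigma_i$ with $d\cap\sigma_i\in\mathcal P_\alpha$. Let $\F$ consist of the resulting sets $\{\alpha_i:i<\kappa\}$. The sequence $\langle\alpha_j:j<i\rangle$ can be recovered from $i$ and $d\cap\sigma_i\in\mathcal P_{\alpha_i}$ by the same recursion. Since $|\mathcal P_{\alpha_i}|\le\lambda$, condition (2) holds.
\end{proof}

\subsection{Many models from club guessing}

\begin{thm}\label{case-b}
If there is a $\kappa$-guessing family and $2^\kappa>\lambda^+$, then $\Ii(\K,\lambda^+)\ge2^\kappa$.
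\end{thm}

\begin{proof}
Let $\F$ be the family, and write $x(j)$ for the $j$-th element of a set $x$ of ordinals. Given a resolution $\bar N=\langle N_\alpha:\alpha<\lambda^+\rangle$ of a model $N$, an element $b\in N$ and $x\in\F$, define
\[
\operatorname{inv}_{\bar N}(b,x)=\{j<\kappa:\gtp(b/N_{x(j)},N)\text{ is not realized in }N_{x(j+1)}\}.
\]
Fix a set $Z\subseteq\kappa$ of odd ordinals. We construct a model in which $Z$ occurs as an invariant for every $x\in\F$.

Let $T_\alpha=\{x\cap(\alpha+1):\alpha\in x\in\F\}$, so that $|T_\alpha|\le\lambda$. The \emph{level} of $t\in T_\alpha$ is the $j$ with $t(j)=\alpha$. Call $t$ \emph{active} if its level is not in $Z$. We build a strictly increasing continuous chain $\bar M=\langle M_\alpha:\alpha<\lambda^+\rangle$ in $\K_\lambda$ with $M_0=M_*$, and a wide type $p_t$ over $M_\alpha$ for each active $t\in T_\alpha$, such that:
\begin{enumerate}
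\item the types attached to the active initial segments of $t$ form a coherent sequence, with witnesses chosen once and for all at each node;
\item $p_t$ is realized in $M_{\alpha+1}$ and has at least $\lambda^+$ wide extensions to $M_{\alpha+1}$;
\item if $t$ has level $j+1$ with $j\in Z$, then $p_t\rest M_{t(j)}$ is not realized in $M_\alpha$;
\item for each $x\in\F$, some $b_x\in\bigcup_\alpha M_\alpha$ realizes $p_t$ for all active initial segments $t$ of $x$.
\end{enumerate}

\fbox{Construction} Fix an injection $x\mapsto\gamma_x$ from $\F$ to $\lambda^+$ with $\gamma_x\ge\sup x$. Suppose $M_\alpha$ has been built and $t\in T_\alpha$ is active. Unless (3) applies, Remark \ref{coh} and the extension property give a type $p_t$ satisfying (1).

Suppose $t$ has level $j+1$ with $j\in Z$. Then $j=k+1$ with $k\notin Z$. By (2), the type attached to the initial segment of $t$ of level $k$ has at least $\lambda^+$ wide extensions to $M_{t(k)+1}$, and hence to $M_{t(j)}$. One of them is not realized in $M_\alpha$. Let $p_t$ be a wide extension of it to $M_\alpha$, and append $p_t$ to the coherent sequence.

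As $|T_\alpha|\le\lambda$, amalgamation gives a proper extension $M_{\alpha+1}$ satisfying (2) for all active $t\in T_\alpha$. If $\alpha=\gamma_x$, we also realize in $M_{\alpha+1}$ the limit of the coherent sequence along $x$. This ensures (4).

\fbox{Enough} Let $M^Z=\bigcup_\alpha M_\alpha$. By (2), (3) and (4), $\operatorname{inv}_{\bar M}(b_x,x)=Z$ for all $x\in\F$. Let $N\in\K_{\lambda^+}$ have a fixed resolution $\bar N$, and suppose $h:M^Z\cong N$. The club $\{\alpha:h[M_\alpha]=N_\alpha\}$ contains some $x\in\F$, and then $\operatorname{inv}_{\bar N}(h(b_x),x)=Z$. Since $\operatorname{inv}_{\bar N}$ takes at most $\lambda^+$ values, $N$ is isomorphic to $M^Z$ for at most $\lambda^+$ sets $Z$. There are $2^\kappa>\lambda^+$ sets $Z$, so there are $2^\kappa$ isomorphism types.
\end{proof}

\subsection{A model realizing few types}

\begin{thm}\label{case-c}
If $\lambda$ is uncountable and there is a scaffold, then $M_*$ has an extension of size $\lambda^+$ realizing at most $2^{<\lambda}$ types over $M_*$.
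\end{thm}

\begin{proof}
Let $\A$ be a scaffold. Say that $x,x'\in\A$ have the same \emph{shape} if there is an order isomorphism $\pi:x\to x'$ carrying $\A\cap\mathcal P(x)$ onto $\A\cap\mathcal P(x')$. A shape is determined by an ordinal $\varepsilon<\lambda$ and a family of at most $|\varepsilon|+\aleph_0$ subsets of $\varepsilon$. So there are at most $2^{<\lambda}$ shapes.

We build $B_x\in\K_\lambda$ for $x\in\A$, commuting $\K$-embeddings $f_{y,x}:B_y\to B_x$ for $y\subseteq x$, and elements $a_x\in B_x$ for $x\ne\emptyset$, such that:
\begin{enumerate}
\item $B_\emptyset=M_*$, and $a_x$ realizes $f_{\emptyset,x}(p_*)$;
\item if $y\subseteq x$ and $\max x\in y$, then $f_{y,x}(a_y)=a_x$;
\item if $y\subseteq x$ and $\max x\notin y$, then $a_x\notin f_{y,x}[B_y]$;
\item if $\pi$ witnesses that $x$ and $x'$ have the same shape, then $B_x=B_{x'}$, $a_x=a_{x'}$ and $f_{y,x}=f_{\pi[y],x'}$.
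\end{enumerate}

\fbox{Construction} We use induction on the rank of $x$ in $(\A,\subsetneq)$, which depends only on its shape. If $\pi$ is as in (4), then $y$ and $\pi[y]$ have the same shape for every $y\subseteq x$ in $\A$. So by induction $\pi$ identifies the systems built below $x$ and below $x'$. It is therefore enough to treat one $x$ of each shape and copy the result to the others.

Let $\beta=\max x$, and put
\[
\mathcal X=\{y\in\A:y\subseteq x\cap\beta\},\qquad
\mathcal Y=\{y\in\A:y\subseteq z\text{ for some }z\in\A_\beta\text{ with }z\subsetneq x\}.
\]
These families are downward closed in $\A$, and their union is the set of proper subsets of $x$ in $\A$. The family $\mathcal X$ is directed, because $\emptyset$ and the sets $x\cap(\alpha+1)$ with $\alpha\in x\cap\beta$ form a cofinal chain in it. Let $B_{\mathcal X}\in\K_\lambda$ be the direct limit over $\mathcal X$. If $\mathcal Y$ is empty, let $B_x$ be an extension of $B_{\mathcal X}$ with a realization $a_x\notin B_{\mathcal X}$ of the image of $p_*$.

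Suppose $\mathcal Y$ is not empty. It is directed because $\A_\beta$ is a chain. The family $\mathcal Z=\mathcal X\cap\mathcal Y$ is directed too: two nonempty members $y,y'$ lie in a single $z\in\A_\beta$ with $z\subsetneq x$, and then $z\cap(\max(y\cup y')+1)\in\mathcal Z$ contains both. We obtain direct limits and $\K$-embeddings
\[
B_{\mathcal X}\longleftarrow B_{\mathcal Z}\longrightarrow B_{\mathcal Y}
\]
in $\K_\lambda$. By (2), the elements $a_z$ for $z\in\A_\beta$ with $z\subsetneq x$ have a common image $a\in B_{\mathcal Y}$. By (3), $a$ is outside the image of $B_{\mathcal Z}$, so its type over that image is a copy of a wide type. By the extension property, there is an amalgam $B_x$ of the diagram in which the image $a_x$ of $a$ is outside the image of $B_{\mathcal X}$. Define $f_{y,x}$ through $B_{\mathcal X}$ for $y\in\mathcal X$ and through $B_{\mathcal Y}$ for $y\in\mathcal Y$. The two definitions agree on $\mathcal Z$, and (1)--(3) hold.

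\fbox{Enough} Let $N$ be the direct limit of the whole system, taken so that $M_*\lea N$. By (2), the $a_x$ with $x\in\A_\beta$ have a common image $a^\beta\in N$. If $\alpha<\beta$, some $x\in\A_\beta$ contains $\alpha$, and (3) applied to $x\cap(\alpha+1)$ gives $a^\alpha\ne a^\beta$. Thus $N$ has size $\lambda^+$. By (4), the set of types over $M_*$ realized in the image of $B_x$ depends only on the shape of $x$. So $N$ realizes at most $\lambda\cdot2^{<\lambda}=2^{<\lambda}$ types over $M_*$.
\end{proof}

\subsection{Omitting types when $\lambda=\aleph_0$}
In this subsection $\lambda=\aleph_0$. Up to the end of Lemma \ref{omit}, all models extend $M_*$ and all embeddings fix $M_*$. Since $\K$ need not be definable, we use a countable category of models in place of Keisler's countable set of formulas.

Let $\D$ be a category whose objects are countable models and whose arrows are $\K$-embeddings. A \emph{step} is an arrow $f:A\to B$ together with a realization $a\in B\setminus f[A]$ of $p_*$. An \emph{extension} of this step \emph{along} an arrow $g:A\to A'$ is a step $(f':A'\to B',a')$ together with an arrow $g':B\to B'$ such that $g'f=f'g$ and $g'(a)=a'$. We fix a nonempty countable $\D$ such that:
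\begin{enumerate}
\item[(D1)] any two arrows with the same domain can be amalgamated in $\D$;
\item[(D2)] every object is the domain of a step, and every step extends along every arrow with the same domain;
\item[(D3)] every step has two extensions along a single arrow $A\to A'$ whose distinguished elements have different types over $A'$.
\end{enumerate}
Each instance of these requirements has a witness in $\K_{\aleph_0}$, by amalgamation and the properties of wide types. So $\D$ is obtained by closing off in $\omega$ rounds. From now on \emph{arrow} means arrow of $\D$.

\begin{mydef}
A \emph{charted model} is a countable model $V$ with a countable set of $\K$-embeddings from objects of $\D$ to $V$, called \emph{charts}, such that:
\begin{enumerate}
\item the images of the charts cover $V$, and $ef$ is a chart whenever $e$ is a chart and $f$ is an arrow into its domain;
\item any two charts have the form $ef_1$ and $ef_2$ for one chart $e$ and arrows $f_1,f_2$;
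\item for every chart $e:A\to V$ and arrow $g:A\to A'$ there is a chart $e'$ with $e=e'g$.
\end{enumerate}
Write $V\sqsubseteq V'$ if $V\lea V'$ and every chart of $V$ is a chart of $V'$.
\end{mydef}

The union of a countable $\sqsubseteq$-chain is a charted model. Charted models exist by the Fra\"iss\'e construction. Namely, build a sequence of arrows $B_0\to B_1\to\cdots$ so that, for all arrows $C\to B_j$ and $C\to C'$, at some stage $k\ge j$ the object $B_{k+1}$ amalgamates $B_k$ and $C'$ over $C$. The charts of the direct limit are the limit maps composed with arrows.

A \emph{tower} over $V$ consists of a chart $e:C_0\to V$, its \emph{base}, and a sequence of $n\ge0$ steps $C_0\to C_1\to\cdots\to C_n$. An \emph{extension} of it is a tower over $V$ with base $e':C_0'\to V$ and steps $C'_0\to\cdots\to C'_n$, together with arrows $g_k:C_k\to C'_k$ which commute with the steps, preserve the distinguished elements, and satisfy $e=e'g_0$. Whenever $e=e'g_0$ for a chart $e'$ and an arrow $g_0$, such an extension exists by (D2).

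Each $c\in C_n$ determines a type over $e[C_0]$, and this type only grows when the tower is extended. We keep the name $c$ for its images. Let $U\lea V$ and $p\in\gS(U)$. The tower \emph{separates $c$ from $p$} if the type of $c$ and $p$ have different restrictions to some common $\K$-submodel of $e[C_0]$ and $U$.

\begin{mydef}
$V$ \emph{strongly omits} $p$ if for every tower over $V$ and every element $c$ of its last model, some extension of the tower separates $c$ from $p$.
\end{mydef}

Taking $n=0$ shows that a strongly omitted type is omitted. Strong omission passes to unions of countable $\sqsubseteq$-chains, since a tower over the union is a tower over some term.

\begin{lem}\label{omit}
Let $V$ be a charted model which strongly omits each type in a countable set $\Gamma$. Then there are a charted model $V'\sqsupseteq V$ and $a\in V'\setminus V$ such that $V'$ strongly omits each type in $\Gamma$, and $V$ strongly omits $\gtp(a/V,V')$.
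\end{lem}

\begin{proof}
There are countably many pairs $(T,c)$, where $T$ is a tower over $V$ and $c$ belongs to its last model. For each pair choose an $\omega$-sequence of successive extensions of $T$ such that every chart of $V$ factors through one of their bases. The direct limit gives a type $q_{T,c}\in\gS(V)$ extending the type of $c$ at each stage. If $p\in\gS(V)$ differs from $q_{T,c}$ on the image of some chart, then a term of this sequence separates $c$ from $p$. So if this happens for all $(T,c)$, then $V$ strongly omits $p$.

We build successive extensions $T_0,T_1,\dots$ of a one-step tower over $V$. Write $e_k:A_k\to V$ for the base of $T_k$ and $(A_k\to B_k,a)$ for its step.

\fbox{Construction} There are four kinds of tasks. Only countably many arise at each stage, so we can carry out every task at some stage $k$, with $k\ge j$ if it mentions $B_j$.
\begin{enumerate}
\item Given a chart of $V$, extend $T_k$ so that the chart factors through $e_{k+1}$.
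\item Given $(T,c)$, apply (D3) to the step of $T_k$, obtaining an arrow $g:A_k\to A'$. Choose a chart $e'$ with $e_k=e'g$. This yields two extensions of $T_k$ with base $e'$ in which $a$ has different types. Let $T_{k+1}$ be one in which that type is not $q_{T,c}\rest e'[A']$.
\item Given arrows $C\to B_j$ and $C\to C'$, let $B_{k+1}$ amalgamate $B_k$ and $C'$ over $C$ by (D1), and keep the base unchanged.
\item Suppose we are given an arrow $C_0\to B_j$, steps $C_0\to\cdots\to C_n$, an element $c\in C_n$ and $p\in\Gamma$. Extend these steps along $C_0\to B_k$ and append the result to $T_k$. This is a tower over $V$ with $n+1$ steps, so it has an extension separating $c$ from $p$. Let $T_{k+1}$ consist of the base and the first step of that extension.
\end{enumerate}

\fbox{Enough} Let $V'$ be the direct limit of the $B_k$. Its charts are the limit maps $B_k\to V'$ composed with arrows. It is a charted model by (3). By (1) the direct limit of the $A_k$ is $V$, so we may take $V\sqsubseteq V'$, and $a\notin V$. By (2), $V$ strongly omits $\gtp(a/V,V')$.

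Finally, consider a tower over $V'$, an element $c$ of its last model, and $p\in\Gamma$. The base factors through some $B_j$, so these data were treated in (4) at some stage $k$. The last $n$ steps of the extension found there, with base $B_{k+1}\to V'$, extend the given tower. The image of this base contains $e_{k+1}[A_{k+1}]$, so $c$ is still separated from $p$.
\end{proof}

\begin{thm}\label{case-a}
If $\lambda=\aleph_0$ and $2^{\aleph_0}<2^{\aleph_1}$, then $\K$ is not categorical in $\aleph_1$.
\end{thm}

\begin{proof}
We build charted models $V_\nu$, countable sets of types $\Gamma_\nu$ and types $p_\nu\in\gS^{na}(V_\nu)$ for $\nu\in{}^{<\omega_1}2$ such that:
\begin{enumerate}
\item along each branch, the $V_\nu$ form a strictly increasing continuous $\sqsubseteq$-chain, and the $\Gamma_\nu$ increase continuously;
\item $V_\nu$ strongly omits every type in $\Gamma_\nu$;
\item $p_\nu$ is realized in $V_{\nu\concat0}$ and belongs to $\Gamma_{\nu\concat1}$.
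\end{enumerate}

\fbox{Construction} Start with any charted model and the empty set of types, and take unions at limits. Lemma \ref{omit} applied to $V_\nu$ and $\Gamma_\nu$ gives $V_{\nu\concat0}$ and a type $p_\nu$ which is realized there and strongly omitted by $V_\nu$. Put $\Gamma_{\nu\concat0}=\Gamma_\nu$ and $\Gamma_{\nu\concat1}=\Gamma_\nu\cup\{p_\nu\}$. The lemma applied to $V_\nu$ and $\Gamma_{\nu\concat1}$ gives $V_{\nu\concat1}$.

\fbox{Enough} For $\eta\in{}^{\omega_1}2$, the model $V_\eta=\bigcup_\alpha V_{\eta\rest\alpha}$ has size $\aleph_1$, and it realizes $p_{\eta\rest\delta}$ if and only if $\eta(\delta)=0$. Let $N\in\K_{\aleph_1}$. Let $X$ be the set of pairs $(\nu,h)$ where $\nu\in{}^{<\omega_1}2$ and $h:V_\nu\to N$ is any $\K$-embedding. Then $|X|\le2^{\aleph_0}$.

For an increasing sequence in $X$ of countable limit length with union $(\nu,h)$, let $F$ be $1$ if $h(p_\nu)$ is realized in $N$. In all other cases let $F$ be $0$. Take $\eta$ as in Fact \ref{wd}, and suppose $h:V_\eta\cong N$. Applying the fact to $\alpha\mapsto(\eta\rest\alpha,h\rest V_{\eta\rest\alpha})$ gives a limit $\delta$ such that $\eta(\delta)=1$ if and only if $h(p_{\eta\rest\delta})$ is realized in $N$. The latter holds if and only if $\eta(\delta)=0$, a contradiction. Hence $V_\eta\not\cong N$.
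\end{proof}

\subsection{The main equivalence}\label{last}
We no longer assume Hypothesis \ref{hyp}.

\begin{thm}\label{density}
Let $\lambda\ge\LS(\K)$ be adequate. If $\K$ has amalgamation in $\lambda$ and is categorical in $\lambda^+$, then every non-algebraic type over a model of size $\lambda$ has a minimal extension.
\end{thm}

\begin{proof}
Otherwise Hypothesis \ref{hyp} holds. Case (a) of adequacy contradicts Theorem \ref{case-a}. Case (b) contradicts Lemma \ref{guess} and Theorem \ref{case-b}.

Suppose (c) holds and $\lambda$ is uncountable. Replacing $p_*$ by a wide extension, we may assume $|\gS(M_*)|\ge\lambda^+$. There are at most $2^\lambda=\lambda^+$ types over each model of size $\lambda$, and no extension of $M_*$ in $\K_\lambda$ is maximal. So amalgamation and bookkeeping give a saturated model in $\lambda^+$. By Lemma \ref{scaffold} and Theorem \ref{case-c}, some extension of $M_*$ of size $\lambda^+$ realizes only $2^{<\lambda}=\lambda$ types over $M_*$. It is not saturated, which contradicts categoricity.
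\end{proof}

\begin{thm}\label{main}
Let $\lambda\ge\LS(\K)$ be adequate and let $\K$ be categorical in $\lambda$ and $\lambda^+$. The following are equivalent.
\begin{enumerate}
\item $\K$ has a model in $\lambda^{++}$.
\item $\K$ is stable in $\lambda$ and splitting is continuous in $\lambda$.
\end{enumerate}
If $\lambda<\lambda^{\aleph_0}$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\K$ is stable in $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The class has no maximal model in $\lambda$, and it has amalgamation in $\lambda$ by Fact \ref{ap}. By Theorem \ref{density} there is a minimal type. So (1) gives stability by Fact \ref{min-stable}, and then continuity by Theorem \ref{necessary}. The implication (2) $\Rightarrow$ (1) is Fact \ref{split}(3), and (2) $\Rightarrow$ (3) is trivial. If $\lambda<\lambda^{\aleph_0}$, then (3) $\Rightarrow$ (1) is Theorem \ref{existence}.
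\end{proof}

\begin{cor}
Assume GCH and $\square_\mu$ for every singular $\mu$; for example, assume $V=L$. For every infinite $\lambda$:
\begin{enumerate}
\item every AEC $\K$ with $\LS(\K)\le\lambda$ which is categorical in $\lambda$ and $\lambda^+$ and has a model in $\lambda^{++}$ is stable in $\lambda$;
\item Problem \ref{problem} has a positive answer at $\lambda$ if and only if $\cf(\lambda)=\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Every $\lambda$ is adequate, and $\lambda<\lambda^{\aleph_0}$ if and only if $\cf(\lambda)=\omega$. Apply Theorems \ref{main} and \ref{example}.
\end{proof}

\begin{remark}\label{further}
Suppose $\lambda^+<2^\lambda<2^{\lambda^+}$. The conclusion of Theorem \ref{main} holds, with the same proof, in two further situations.
\begin{enumerate}
\item There is a $\lambda$-guessing family, so that Theorem \ref{case-b} provides a minimal type. Such a family exists in every cardinal-preserving $\lambda^+$-c.c.\ extension of a model of $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. Take all ground model subsets of $\lambda^+$ of order type $\lambda$, and use that every club contains a ground model club.
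\item $\K$ satisfies assumption (ii) of the introduction. Then (1) implies stability by \cite[4.7]{mvy}. So throughout the range of \cite[4.9]{mvy}, continuity of splitting can be moved into the equivalence, and it can be deleted if $\lambda<\lambda^{\aleph_0}$.
\end{enumerate}
\end{remark}

The cardinals for which we have not derived stability are uncountable and satisfy $2^{<\lambda}\le\lambda^+$.

\begin{question}
Does Theorem \ref{density} hold for every $\lambda$ with $2^\lambda<2^{\lambda^+}$?
\end{question}

\end{document}
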